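\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newcommand{\lfi}{\textbf{LFI}}
\newcommand{\lfis}{\textbf{LFI}s}
\newcommand{\mbc}{\textbf{mbC}}
\newcommand{\bc}{\textbf{bC}}
\newcommand{\ci}{\textbf{Ci}}
\newcommand{\rmbc}{\textbf{RmbC}}
\newcommand{\rbc}{\textbf{RbC}}
\newcommand{\rci}{\textbf{RCi}}
\newcommand{\ax}[1]{\textbf{#1}}
\newcommand{\cons}{{\circ}}
\newcommand{\sneg}{{\sim}}
\newcommand{\sse}{\leftrightarrow}
\newcommand{\BI}{\mathbb{BI}}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\textsc{Definition}}
\newtheorem{rem}[thm]{\textsc{Remark}}
\newtheorem{exem}[thm]{\textsc{Example}}

\title{Logics of Formal Inconsistency with replacement:\\ an account by classical truth tables}
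\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carnielli and Marcos asked whether the Logics of Formal Inconsistency \bc\ and \ci\ can be given the replacement property and remain paraconsistent. Carnielli, Coniglio and Fuenmayor answered both questions with the logics \rbc\ and \rci. The known proofs for \rci\ construct a Boolean algebra with extra operations and check the axioms against its table. This paper gives a proof that needs only two-valued logic. Fix a new variable $q$. Read $\neg A$ classically if some value of $q$ determines the value of $A$, and read it as $A\to q$ otherwise. Every negation and every consistency statement then falls under the first case, and this one observation turns all the axioms of \rci\ into tautologies. The paraconsistency of \rmbc, \rbc\ and \rci\ follows at once. The short standard proofs of replacement and of algebraic completeness are included, so that the whole theorem is proved from the definitions.
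\end{abstract}

\tableofcontents

\section{Introduction: Why replacement is compatible with paraconsistency}\label{intro}

A logic has the \emph{replacement property}, or is \emph{self-extensional}, when provably equivalent formulas can be exchanged in every context. This is what makes the Lindenbaum--Tarski construction possible, and it is hard to reconcile with paraconsistency. The calculi $C_n$ of \citet{dC63} lack the property, and imposing it on them yields classical logic \citep{urbas}. When \citet{CM} generalized those calculi to the \emph{Logics of Formal Inconsistency} (\lfis), they left open whether two of their basic systems, \bc\ and \ci, have paraconsistent extensions with replacement.

Both problems were solved by \citet{CCF}, who added replacement rules to \mbc, \bc\ and \ci, obtaining \rmbc, \rbc\ and \rci. Their main result, found in Sections~2 and~3 of their paper, is as follows.

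\begin{quote}
\textbf{Main Theorem.} \emph{The logics \rmbc, \rbc\ and \rci\ \textup{(a)}~satisfy replacement, \textup{(b)}~are \lfis, and in particular are paraconsistent, and \textup{(c)}~are sound and complete for the corresponding varieties of Boolean algebras with \lfi\ operators (BALFIs).}
\end{quote}

Parts (a) and (c) come from the replacement rules by routine arguments. The difficulty is in (b), and above all in the case of \rci: one must show that the new rules do not restore explosion. The original proof sets up the BALFI semantics and then displays a four-element algebra for \rbc\ and two sixteen-element algebras for \rci. The latter were obtained with the help of a model finder, and their verification is left to the reader.

The simplest later proof known to us is that of \citet[Section~3]{CFT}. They define a BALFI on $\wp(\mathbb{Z})$ whose negation exchanges $(-\infty,n]$ with $[n,\infty)$ and is the complement elsewhere, and they tabulate the relevant compound operations on each of the three kinds of sets. Their algebra also validates $\alpha\to\neg\neg\alpha$, which is not an axiom of \rci. More recently, \citet{CMa} have used computer searches for finite BALFIs to classify pairs of axioms according to whether they preserve paraconsistency.

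The proof of (b) given here has no algebra to find or to verify. It translates formulas into classical propositional logic by
\[
\neg A\ \mapsto\ A\to e(A), \qquad\qquad \cons A\ \mapsto\ A\to\sneg e(A),
\]
where $\sneg$ is classical negation, and $e(A)$ is $\bot$ if some value of a new variable $q$ determines the value of $A$, and is $q$ otherwise. The rules are respected because $e(A)$ depends only on the truth table of $A$. The axioms with nested negation are respected because $e$ sends both displayed formulas to $\bot$. The three logics are handled together, and the argument is independent of the BALFI semantics.

Several ingredients have precedents. Reading negation as implication of a fixed proposition goes back to \citet{joh}. The form $A\to e(A)$ is that of the modal definition $\varphi\to\square_1\varphi$ in \citet[Section~5.1]{CCF}. A negation that is classical outside a set of exceptional values occurs in the models of \citet{CCF} and of \citet{CFT}. Finally, negated formulas already behave classically in the logic $\mathbf{P}^1$ of \citet{sette}, where only atoms can be contradictory. Being an atom is not invariant under equivalence, however. The contribution of this paper is the choice of $e$, which supplies an invariant condition in its place and makes the verification immediate.

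Section~\ref{logics} defines the logics and proves (a). Section~\ref{transl} proves (b), and Section~\ref{balfi} proves (c). The arguments for (a) and (c) are the usual ones, also followed by \citet{CCF}, and no novelty is claimed for them.

\section{The logic \rmbc\ and its extensions}\label{logics}

Formulas are built from a denumerable set $\mathcal{V}$ of variables with $\land,\lor,\to,\neg$ and $\cons$. A formula is \emph{positive} if it contains neither $\neg$ nor $\cons$. We write $\alpha\sse\beta$ for $(\alpha\to\beta)\land(\beta\to\alpha)$.

\begin{defn}[\lfis]\label{deflfi}
A Tarskian, finitary and structural consequence relation $\vdash$ is an \lfi\ when:
\begin{enumerate}
\item[(i)] $\varphi,\neg\varphi\nvdash\psi$ for some $\varphi,\psi$ (\emph{paraconsistency});
\item[(ii)] $\cons\varphi,\varphi,\neg\varphi\vdash\psi$ for all $\varphi,\psi$;
\item[(iii)] for some $\alpha,\beta$, both $\cons\alpha,\alpha\nvdash\beta$ and $\cons\alpha,\neg\alpha\nvdash\beta$.
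\end{enumerate}
\end{defn}

\begin{defn}[The calculi]\label{calculi}
The calculus \rmbc\ has the schemas of positive classical logic,
\[
\begin{array}{l}
\alpha\to(\beta\to\alpha),\qquad (\alpha\to(\beta\to\gamma))\to((\alpha\to\beta)\to(\alpha\to\gamma)),\\[1mm]
\alpha\to(\beta\to(\alpha\land\beta)),\qquad (\alpha\land\beta)\to\alpha,\qquad (\alpha\land\beta)\to\beta,\\[1mm]
\alpha\to(\alpha\lor\beta),\qquad \beta\to(\alpha\lor\beta),\\[1mm]
(\alpha\to\gamma)\to((\beta\to\gamma)\to((\alpha\lor\beta)\to\gamma)),\qquad (\alpha\to\beta)\lor\alpha,
\end{array}
\]
the two schemas
\[
(\ax{Ax10})\ \ \alpha\lor\neg\alpha,\qquad\qquad (\ax{bc1})\ \ \cons\alpha\to(\alpha\to(\neg\alpha\to\beta)),
\]
and the rules
\[
(\ax{MP})\ \frac{\alpha\qquad\alpha\to\beta}{\beta}\qquad\quad
(\ax{R}_\neg)\ \frac{\alpha\sse\beta}{\neg\alpha\sse\neg\beta}\qquad\quad
(\ax{R}_\circ)\ \frac{\alpha\sse\beta}{\cons\alpha\sse\cons\beta}.
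\]
For any set $Ax$ of schemas, $\rmbc(Ax)$ is \rmbc\ with the members of $Ax$ as further axioms. The schemas of interest are
\[
\begin{array}{llll}
(\ax{cf}) & \neg\neg\alpha\to\alpha, & \qquad(\ax{ci}) & \neg\cons\alpha\to(\alpha\land\neg\alpha),\\[1mm]
(\ax{ciw}) & \cons\alpha\lor(\alpha\land\neg\alpha), & \qquad(\ax{cl}) & \neg(\alpha\land\neg\alpha)\to\cons\alpha.
\end{array}
\]
In particular, $\rbc=\rmbc(\{\ax{cf}\})$ and $\rci=\rmbc(\{\ax{cf},\ax{ci}\})$. The logics \mbc, \bc\ and \ci\ are \rmbc, \rbc\ and \rci\ without $(\ax{R}_\neg)$ and $(\ax{R}_\circ)$.
\end{defn}

\begin{defn}[Derivations]\label{deriv}
In $\rmbc(Ax)$, we write $\vdash\varphi$, and call $\varphi$ a \emph{theorem}, if $\varphi$ is obtained from instances of the axioms by finitely many applications of the rules. We write $\Gamma\vdash\varphi$ if $\vdash\varphi$, or if $\vdash(\gamma_1\land\dots\land\gamma_n)\to\varphi$ for some $\gamma_1,\dots,\gamma_n\in\Gamma$ with $n\geq1$.
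\end{defn}

\begin{rem}\label{positive}
It is a textbook fact that the nine positive schemas and (\ax{MP}) prove every substitution instance of a positive tautology.\footnote{If a positive $\varphi$ is not provable from them, take a set $\Delta$ of positive formulas maximal among those from which they do not yield $\varphi$. Then $\Delta$ is deductively closed. By the deduction theorem and the eighth schema, it contains a disjunct of each disjunction it contains. By the ninth, $\alpha\notin\Delta$ implies $\alpha\to\beta\in\Delta$. So membership in $\Delta$ is a classical valuation that falsifies $\varphi$.} We call its use \emph{positive reasoning}. The relation $\vdash$ is monotonic and finitary by definition, reflexive and transitive by positive reasoning, and structural because substitutions send derivations to derivations. Also, $\alpha$ and $\beta$ are interderivable exactly when $\vdash\alpha\sse\beta$.
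\end{rem}

\begin{thm}[Replacement]\label{repl}
In every $\rmbc(Ax)$, if $\vdash\alpha_i\sse\beta_i$ for $1\le i\le n$, then $\vdash\gamma(\alpha_1,\dots,\alpha_n)\sse\gamma(\beta_1,\dots,\beta_n)$ for every formula $\gamma(p_1,\dots,p_n)$.
\end{thm}
\begin{proof}
Use induction on $\gamma$. For variables the claim is immediate. The steps for $\land,\lor,\to$ are positive reasoning, and those for $\neg$ and $\cons$ are the rules $(\ax{R}_\neg)$ and $(\ax{R}_\circ)$.
\end{proof}

\section{Translating into classical logic: The two problems revisited}\label{transl}

Take a variable $q\notin\mathcal{V}$. The letters $A,B,E$ denote \emph{classical formulas}, built from $\mathcal{V}\cup\{q\}$ with $\land,\lor,\to,\bot$ and evaluated by the two-valued truth tables. We write $\sneg A$ for $A\to\bot$.

\begin{defn}[The translation]\label{star}
A classical formula is \emph{settled} if it is constant on the valuations that make $q$ true, or constant on those that make $q$ false. Put $e(A)=\bot$ if $A$ is settled, and $e(A)=q$ otherwise. Define $p^*=p$ for $p\in\mathcal{V}$, $(\alpha\,\#\,\beta)^*=\alpha^*\,\#\,\beta^*$ for $\#\in\{\land,\lor,\to\}$, and
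\[
(\neg\alpha)^*=\alpha^*\to e(\alpha^*),\qquad\qquad(\cons\alpha)^*=\alpha^*\to\sneg e(\alpha^*).
\]
\end{defn}

Being settled depends only on the truth table of a formula. Note also that $(\neg\gamma)^*=\sneg\gamma^*$ whenever $\gamma^*$ is settled.

\begin{lem}\label{settled}
For every $A$, the formulas $A\to e(A)$, \ $A\to\sneg e(A)$ and $A\land e(A)$ are settled.
\end{lem}
\begin{proof}
If $A$ is settled, they are equivalent to $\sneg A$, $\sneg\bot$ and $\bot$, which are settled. Otherwise $e(A)=q$. Making $q$ true then makes the first true, and making $q$ false makes the second true and the third false.
\end{proof}

\begin{thm}[Paraconsistency]\label{main}
Let $Ax\subseteq\{\ax{cf},\ax{ci},\ax{ciw},\ax{cl}\}$. If $\Gamma\vdash\varphi$ in $\rmbc(Ax)$, then $\varphi^*$ is a classical consequence of $\{\gamma^*:\gamma\in\Gamma\}$. Moreover, $\rmbc(Ax)$ is an \lfi. In particular, \rmbc, \rbc\ and \rci\ are \lfis.
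\end{thm}
\begin{proof}
By Definition~\ref{deriv}, for the first claim it suffices to show that theorems translate into tautologies. We use induction on derivations.

An instance of a positive schema translates into an instance of the same schema. For the other axioms, put $A=\alpha^*$, $B=\beta^*$ and $E=e(A)$. By Lemma~\ref{settled}, the translations of $\neg\alpha$, $\cons\alpha$ and $\alpha\land\neg\alpha$ are settled, the last being equivalent to $A\land E$. So a negation in front of any of these becomes $\sneg$, and the axioms translate into
\[
\begin{array}{llll}
(\ax{Ax10}) & A\lor(A\to E), & \quad(\ax{bc1}) & (A\to\sneg E)\to(A\to((A\to E)\to B)),\\[1mm]
(\ax{cf}) & \sneg(A\to E)\to A, & \quad(\ax{ci}) & \sneg(A\to\sneg E)\to(A\land(A\to E)),\\[1mm]
(\ax{ciw}) & (A\to\sneg E)\lor(A\land(A\to E)), & \quad(\ax{cl}) & \sneg(A\land(A\to E))\to(A\to\sneg E).
\end{array}
\]
These are tautologies, whatever $A$, $B$ and $E$ may be.

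The rule (\ax{MP}) preserves tautologies. If $\alpha^*\sse\beta^*$ is a tautology, then $e(\alpha^*)=e(\beta^*)$, so $(\neg\alpha\sse\neg\beta)^*$ and $(\cons\alpha\sse\cons\beta)^*$ are tautologies too. This proves the first claim.

Now let $p,r\in\mathcal{V}$ be distinct. Since $p$ is not settled, $(\neg p)^*=p\to q$ and $(\cons p)^*=p\to\sneg q$. Make $r$ false. By the first claim,
\[
\begin{array}{ll}
p,\neg p\nvdash r & \text{(take $p$ and $q$ true),}\\
\cons p,p\nvdash r & \text{(take $p$ true and $q$ false),}\\
\cons p,\neg p\nvdash r & \text{(take $p$ false).}
\end{array}
\]
These give conditions (i) and (iii) of Definition~\ref{deflfi}. Condition (ii) follows from (\ax{bc1}) by positive reasoning.
\end{proof}

Theorems~\ref{repl} and~\ref{main} answer both questions of \citet{CM}. The translation also shows that many contradictions can be tolerated simultaneously.

\begin{cor}\label{many}
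Let $N$ consist of all $\neg\alpha$ such that $\alpha$ is positive and not a tautology. If $\varphi$ and the members of $\Gamma$ are positive and $\Gamma\cup N\vdash\varphi$ in \rci, then $\varphi$ is a classical consequence of $\Gamma$.
\end{cor}
\begin{proof}
Positive formulas are their own translations, and are true when all variables are true. So if $\neg\alpha\in N$, then $\alpha$ takes both truth values and does not contain $q$. Hence it is not settled, and $(\neg\alpha)^*=\alpha\to q$. Given a valuation satisfying $\Gamma$, make $q$ true. The translations of all members of $N$ become true, so $\varphi$ is true by Theorem~\ref{main}.
\end{proof}

\section{BALFI semantics}\label{balfi}

It remains to prove part (c). In this section $Ax$ is an arbitrary set of schemas.

\begin{defn}[BALFIs; \citealp{CCF}]
A \emph{BALFI} is a Boolean algebra with unary operations $\neg$ and $\cons$ such that $a\lor\neg a=1$ and $a\land\neg a\land\cons a=0$ for all $a$. A formula is \emph{valid} in it if every homomorphism from the algebra of formulas sends it to $1$. Let $\BI(Ax)$ be the variety of BALFIs in which the schemas of $Ax$ are valid, and write $\models\varphi$ if $\varphi$ is valid in all of them. Write $\Gamma\models\varphi$ if $\models\varphi$, or if $\models(\gamma_1\land\dots\land\gamma_n)\to\varphi$ for some $\gamma_1,\dots,\gamma_n\in\Gamma$ with $n\ge1$.
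\end{defn}

\begin{thm}[Soundness and completeness]\label{compl}
$\Gamma\vdash\varphi$ in $\rmbc(Ax)$ if and only if $\Gamma\models\varphi$ in $\BI(Ax)$.
\end{thm}
\begin{proof}
Premises are treated in the same way on both sides, so we may take $\Gamma=\emptyset$. The axioms are valid by the definition of $\BI(Ax)$. The rules preserve validity, since $1\to b=b$, and $a\sse b=1$ only when $a=b$. This gives soundness.

For completeness, identify $\alpha$ and $\beta$ when $\vdash\alpha\sse\beta$. This is a congruence by Theorem~\ref{repl}. By positive reasoning, the quotient is a distributive lattice whose top element is the class of theorems. Fix a variable $p$ and let $f=p\land\neg p\land\cons p$. By (\ax{bc1}), $\vdash f\to\beta$ for all $\beta$, so $[f]$ is the bottom element. Positive reasoning now shows that $[\alpha\to f]$ is a complement of $[\alpha]$ and that $[\alpha\to\beta]=[\alpha\to f]\lor[\beta]$. The quotient is therefore a Boolean algebra, and it is a BALFI by (\ax{Ax10}) and (\ax{bc1}).

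Every homomorphism from formulas into the quotient has the form $\psi\mapsto[\sigma\psi]$ for a substitution $\sigma$, so the quotient belongs to $\BI(Ax)$. If $\models\varphi$, then $[\varphi]=1$, that is, $\vdash\varphi$.
\end{proof}

This completes the proof of the Main Theorem. A finite paraconsistent model, although no longer needed, can be read off from the translation.

\begin{exem}[A sixteen-element BALFI for \rci]
On the sixteen truth functions of $p$ and $q$, put $\neg A=A\to e(A)$ and $\cons A=A\to\sneg e(A)$. The check of the axioms in Theorem~\ref{main} used nothing about $A$ and $B$. So this is a member of $\BI(\{\ax{cf},\ax{ci},\ax{ciw},\ax{cl}\})$, and in it $p\land\neg p=p\land q\neq0$.
\end{exem}

\section{Conclusion, and scope of the results}

The reading $A\to q$ of negation gives excluded middle, replacement and paraconsistency, but it fails (\ax{cf}) and (\ax{ci}). These two axioms require only that a second negation, placed before $\neg\alpha$ or $\cons\alpha$, behave well. Making negation classical on settled formulas achieves this and keeps replacement. That is the whole reason why \rci\ remains paraconsistent under our translation.

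The translation does not validate $\alpha\to\neg\neg\alpha$, since $(\neg\neg p)^*=\sneg(p\to q)$. To add that schema to \rci\ one should use the model of \citet{CFT}, and \citet{CMa} show that no finite paraconsistent BALFI will do. The neighborhood, modal and first-order results of \citet{CCF} are separate theorems, which have not been treated here.

\end{document}
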